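\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\tilde{\mathcal M}}
\newcommand{\cU}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Product rigidity in von Neumann algebras via centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drimbe proved that if $\Gamma_1,\dots,\Gamma_n$ lie in a class $\mathcal A$, which contains the non-amenable icc groups with positive first $\ell^2$-Betti number and the non-amenable wreath products with amenable base, then every group $\Lambda$ with $L(\Lambda)\cong L(\Gamma_1\times\dots\times\Gamma_n)^t$ has a matching direct product decomposition. We give a short proof, in which the direct factors of $\Lambda$ are defined by an explicit formula. The main step is a splitting criterion that holds for every tensor decomposition of a group II$_1$ factor. It replaces the ultrapower, fullness, augmentation and commensurability arguments of the original proof.
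\end{abstract}

\maketitle

\section{Introduction}

A direct product decomposition of an icc group $\Lambda$ induces a tensor product decomposition of the II$_1$ factor $L(\Lambda)$. Product rigidity asks for a converse. Following the unique prime factorization theorem of Ozawa and Popa \cite{OP03}, Chifan, de Santiago and Sinclair \cite{CdSS15} obtained such a converse when the tensor factors come from icc hyperbolic groups. This was extended to bi-exact groups in \cite{CDAD20}, and Drimbe \cite{Dr20} then treated the following groups.

\medskip
\noindent{\bf Class $\mathcal A$.} This class consists of the countable non-amenable icc groups $\Gamma$ of one of three types.
\begin{enumerate}
\item $\Gamma$ has an unbounded $1$-cocycle into a mixing orthogonal representation that is weakly contained in the regular representation.
\item $\Gamma=G_1*_\Sigma G_2$, where $[G_1:\Sigma]\ge2$, $[G_2:\Sigma]\ge3$, and $\Sigma$ is amenable and almost malnormal in $\Gamma$.
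\item $\Gamma=\Sigma\wr_{G/H}G$, where $\Sigma$ is amenable, $G$ is non-amenable, and $H$ is amenable and almost malnormal in $G$.
\end{enumerate}
A subgroup $H<G$ is almost malnormal if $H\cap gHg^{-1}$ is finite for all $g\in G\setminus H$. In (3) the base $\Sigma$ is non-trivial. This is implicit in \cite{Dr20}, since otherwise (3) would hold for every non-amenable group.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{Dr20}.

\begin{main}[Drimbe]\label{A}
Let $\Gamma_1,\dots,\Gamma_n\in\mathcal A$ and $t>0$. Suppose that $L(\Gamma_1\times\dots\times\Gamma_n)^t=L(\Lambda)$ for a countable group $\Lambda$.

Then $\Lambda=\Lambda_1\times\dots\times\Lambda_n$, and there are $u\in\cU(L(\Lambda))$ and $t_1,\dots,t_n>0$ with $t_1\cdots t_n=t$ such that $uL(\Lambda_i)u^*=L(\Gamma_i)^{t_i}$ for all $i$.
\end{main}

Put $M=L(\Lambda)$. As in \cite{PV09,IPV10}, one studies $\Lambda$ through the comultiplication $\Delta:M\to M\ot M$, $\Delta(v_g)=v_g\otimes v_g$. Spectral gap arguments locate the images of the tensor factors under $\Delta$. The hard part is to turn this information into subgroups of $\Lambda$.

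In \cite{Dr20}, Ioana's ultrapower technique \cite{Io11} produces a decreasing sequence of subgroups, and the theory of full factors \cite{BMO19,IM19} selects one of them. Maximal rigid subalgebras \cite{dSHHS20} and the augmentation technique of \cite{CDAD20} then improve the position of this subgroup. Finally, commensurability arguments from \cite{CdSS15,DHI16} give first a virtual splitting and then a splitting. Recent product rigidity theorems, such as those of \cite{CD26,CVN26}, also go through the ultrapower technique.

We replace all these steps by the following criterion. Here $\prec$ is Popa's intertwining relation, and $C(g)$ is the centralizer of $g$ in $\Lambda$.

\begin{main}\label{B}
Let $\Lambda$ be a countable icc group and let $M=L(\Lambda)=P\ot Q$, where $P$ and $Q$ are II$_1$ factors. Assume that $\Delta(P)\prec M\ot P$ and $\Delta(Q)\prec M\ot Q$. Define
\[
\Lambda_1=\{g\in\Lambda\mid Q\prec L(C(g))\},\qquad \Lambda_2=\{g\in\Lambda\mid P\prec L(C(g))\}.
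\]

Then $\Lambda_1$ and $\Lambda_2$ are subgroups and $\Lambda=\Lambda_1\times\Lambda_2$. Moreover, there are $r>0$ and $u\in\cU(M)$ such that $uL(\Lambda_1)u^*=P^r$ and $uL(\Lambda_2)u^*=Q^{1/r}$.
\end{main}

The two assumptions are also necessary for such a splitting. No fullness, solidity or deformation is involved. For a different criterion, which has solidity among its hypotheses, see \cite[Theorem 5.2]{AMCFQ26}.

\medskip
\noindent{\bf Outline of the proof of Theorem \ref{A}.}
The main new observation is Lemma \ref{key}: if $\Delta(P)\prec M\ot P$ and $P\prec L(S)$ for a subgroup $S$, then the unit ball of $P$ is concentrated on finitely many \emph{left} cosets of $S$. Unlike intertwining, this property obviously passes to intersections of subgroups. Hence $\Lambda_1$ and $\Lambda_2$ are normal subgroups.

To see that they are large, we decompose $L^2(M\ot M)$ along the conjugacy classes of $\Lambda$ and obtain $P\prec L(\Lambda_1)$ and $Q\prec L(\Lambda_2)$. This decomposition is borrowed from \cite[Proposition 7.2(3)]{IPV10}, which deals with algebras that intertwine into no $L(C(g))$ with $g\neq e$. It then follows quickly that $L(\Lambda_1)$ and $L(\Lambda_2)$ are factors and each other's commutants. A standard argument from \cite{OP03} completes the proof of Theorem \ref{B}.

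To check the assumptions of Theorem \ref{B}, we use the first step of \cite{Dr20} and the coassociativity of $\Delta$. That step needs a relative solidity property of the groups in $\mathcal A$. In \cite{Dr20} it comes from three different deformations and several structure theorems. We prove it directly in Proposition \ref{solid}, with one Gaussian deformation for all three types. Thus no result of \cite{Dr20} is used. Apart from the Gaussian construction, the general facts that we quote are Theorem \ref{popa} and Lemmas \ref{standard} and \ref{amen}.

\medskip
\noindent{\bf Organization of the paper.}
Section 2 collects preliminaries, and Section 3 treats the groups in $\mathcal A$. Section 4, which does not depend on Section 3, proves Theorem \ref{B}. Theorem \ref{A} is deduced in Section 5.

\section{Preliminaries}

\subsection{Terminology}
Von Neumann algebras are tracial with separable predual, and subalgebras are unital. Distances and density refer to $\|\cdot\|_2$. We write $(A)_1$ for the operator norm unit ball of $A$, and $\cU(A)$ for its unitary group. For $D\subset\cM$, we write $E_D$ for the trace preserving conditional expectation and $\langle\cM,e_D\rangle$ for the basic construction. A decomposition $\cM=P\ot Q$ into II$_1$ factors gives decompositions $\cM=P^r\ot Q^{1/r}$ for $r>0$, each unique up to unitary conjugacy \cite{OP03}. Given $M_1\ot\cdots\ot M_n$, we denote by $M_{\widehat i}$ the tensor product of the $M_j$ with $j\ne i$.

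For $x=\sum_\gamma x_\gamma\otimes u_\gamma\in N\ot L(\Gamma)$, let $\mu_x$ be the measure on $\Gamma$ given by $\mu_x(\gamma)=\|x_\gamma\|_2^2$. The support of $x$ is the support of $\mu_x$. Thus $\mu_x(\Gamma\setminus X)^{1/2}$ is the distance from $x$ to the vectors supported on $X$. We also use this notation when $N=\mathbb C$.

\subsection{Intertwining-by-bimodules}

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{popa}
Let $A,D\subset\cM$ be von Neumann subalgebras, and let $\mathcal G\subset\cU(A)$ be a group generating $A$. The following conditions are equivalent, and we write $A\prec D$ when they hold.
\begin{enumerate}
\item There are $\xi,\xi_1,\dots,\xi_m\in\cM$ with $\xi\ne0$ and $(A)_1\xi\subset\sum_k\xi_k(D)_1$.
\item $L^2(\langle\cM,e_D\rangle)$ contains a non-zero $A$-central vector.
\item No sequence $(a_k)$ in $\mathcal G$ satisfies $\|E_D(xa_ky)\|_2\to0$ for all $x,y\in\cM$.
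\end{enumerate}
\end{theorem}

In (1), the $\xi_k$ are the entries of the usual partial isometry intertwining $A$ into a matrix algebra over $D$, and $\xi$ is a non-zero entry. If $\cM=N\ot L(\Gamma)$ and $S<\Gamma$, condition (3) reads
\begin{equation}\label{fourier}
A\prec N\ot L(S)\iff \inf_{a\in\mathcal G}\mu_a(FSF)>0\ \text{ for some finite }F\subset\Gamma.
\end{equation}
In particular, $L(\Gamma)\prec L(S)$ means that finitely many translates of $S$ cover $\Gamma$. By B.~H.~Neumann's lemma, $S$ then has finite index.

\begin{lemma}\label{standard}
Let $A,D\subset\cM$ be von Neumann subalgebras.
\begin{enumerate}
\item {\rm\cite[Lemma 3.5]{Va08}} If $A\prec D$, then $D'\cap\cM\prec A'\cap\cM$.
\item {\rm\cite[Proposition 12]{OP03}} Suppose that $\cM=P\ot Q$, that $A,P,Q$ are II$_1$ factors, and that $A'\cap\cM$ is a factor. If $A\prec P$, then $uAu^*\subset P^r$ for some $r>0$ and $u\in\cU(\cM)$.
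\end{enumerate}
\end{lemma}

We will also use a form of Vaes' approximate containment \cite[Section 2]{Va10}.

\begin{definition}
We write $A\sqsubset D$ if for every $\varepsilon>0$ there are finitely many $x_k,y_k\in\cM$ such that every element of $(A)_1$ is within $\varepsilon$ of $\sum_kx_k(D)_1y_k$.
\end{definition}

This relation is transitive. By perturbing first the $x_k$ and then the $y_k$, we may take them from any two prescribed dense subspaces of $\cM$. The next lemma is well known, and we include its short proof.

\begin{lemma}\label{approx}
Let $A,D\subset\cM$ be von Neumann subalgebras.
\begin{enumerate}
\item If $A\sqsubset D$, then $A\prec D$. The converse holds if $A'\cap\cM$ is a factor.
\item Suppose that $\cM=D\ot D_1$. Let $(z_k)\subset D_1$ be an orthonormal basis of $L^2(D_1)$, and put $p_m(x)=\sum_{k\le m}z_kE_D(z_k^*x)$. Then $A\sqsubset D$ if and only if $p_m\to\id$ uniformly on $(A)_1$.
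\item If $\cM=D\ot D_1\ot\cdots\ot D_l$ and $A\sqsubset D\ot D_{\widehat i}$ for all $1\le i\le l$, then $A\sqsubset D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A sequence as in Theorem \ref{popa}(3) is asymptotically orthogonal to every set $\sum_kx_k(D)_1y_k$, which gives the first assertion. Conversely, let $\mathcal J$ be the space of all $\eta\in\cM$ such that $(A)_1\eta$ lies in a set of this form. It is non-zero by Theorem \ref{popa}(1). It is invariant under right multiplication by $\cM$ and under left multiplication by $A$ and by $A'\cap\cM$. So its closure is $zL^2(\cM)$ for a non-zero central projection $z$ of $A'\cap\cM$. Hence $z=1$, and it suffices to take $\eta\in\mathcal J$ close to $1$.

(2) The formula for $p_m$ gives the ``if'' part. For the converse, take the $x_k,y_k$ in the algebraic tensor product of $D$ and $D_1$. Then $\sum_kx_k(D)_1y_k$ is a bounded subset of $L^2(D)\otimes V$ with $V$ finite dimensional. The orthogonal projections $p_m$ converge to the identity uniformly on such a set.

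(3) Apply (2) to each $i$ and compose the resulting commuting projections.
\end{proof}

\subsection{Relative amenability}
A subalgebra $A\subset\cM$ is \emph{amenable relative to} $D\subset\cM$ if $\langle\cM,e_D\rangle$ has an $A$-central state that restricts to $\tau$ on $\cM$ \cite{OP07}. For example, $N\ot L(T)$ is amenable relative to $N$ inside $N\ot L(\Gamma)$ if $T<\Gamma$ is amenable.

\begin{lemma}\label{amen}
The following hold.
\begin{enumerate}
\item {\rm\cite[Proposition 2.4(3)]{OP07}, \cite[Lemmas 2.4 and 2.6]{DHI16}} Relative amenability is transitive. If $A\prec D$ and $A'\cap\cM$ is a factor, then $A$ is amenable relative to $D$.
\item {\rm\cite[Proposition 2.7]{PV11}} If $\cM=D\ot D_1\ot\cdots\ot D_l$ and $A$ is amenable relative to every $D\ot D_{\widehat i}$, then $A$ is amenable relative to $D$.
\item {\rm\cite[Proposition 7.2(4)]{IPV10}} If $P\subset L(\Lambda)$ is a non-amenable subfactor, then $\Delta(P)$ is not amenable relative to $L(\Lambda)\otimes1$.
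\end{enumerate}
\end{lemma}

\begin{remark}\label{amplify}
If $\cM=P\ot Q=P^r\ot Q^{1/r}$, then $P\sqsubset P^r\sqsubset P$. So for a subalgebra $A$ such that $A'\cap\cM$ is a factor, replacing $P$ by $P^r$ affects neither intertwining into $P$ nor amenability relative to $P$.
\end{remark}

\section{One deformation for the groups in Class $\mathcal A$}

Throughout this section we fix $\Gamma\in\mathcal A$ and a tracial von Neumann algebra $N$, and we put $\cM=N\ot L(\Gamma)$.

\subsection{Cocycles}
We choose an orthogonal representation $\pi:\Gamma\to\mathcal O(\mathcal H)$, an unbounded cocycle $c:\Gamma\to\mathcal H$ and an amenable subgroup $T<\Gamma$ as follows.

\emph{Type (1).} Take the given cocycle, with $\mathcal H$ the closed span of its range, and let $T=\{e\}$.

\emph{Type (2).} Let $T=\Sigma$ and $\mathcal H=\ell^2_{\mathbb R}(\Gamma/\Sigma)$. Here $\Gamma/\Sigma$ is the edge set of the Bass--Serre tree, which we orient invariantly. Fix a vertex $o$ and let $c(\gamma)$ be the signed indicator function of the geodesic from $o$ to $\gamma o$. Then $\|c(\gamma)\|^2=d(o,\gamma o)$ is unbounded.

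\emph{Type (3).} Put $I=G/H$, $K=\Sigma^{(I)}$ and $T=K\rtimes H$. We write elements of $\Gamma=K\rtimes G$ as $\gamma=\sigma g$. They act on $I\times\Sigma$ by $\sigma g\cdot(i,x)=(gi,\sigma_{gi}x)$. Let $\mathcal H=\ell^2_{\mathbb R}(I\times\Sigma)$ and
\[
c(\sigma g)=1_{\sigma g(I\times\{e\})}-1_{I\times\{e\}}=\sum_{i\in\supp\sigma}\big(\delta_{(i,\sigma_i)}-\delta_{(i,e)}\big).
\]
This cocycle is unbounded, because $I$ is infinite and $\Sigma$ is non-trivial.

In types (2) and (3), $\pi$ is the quasi-regular representation associated with a subgroup of $T$. So in all three types $\pi$ is weakly contained in the regular representation and is \emph{mixing relative to $T$}. This means that for all $\xi,\xi'\in\mathcal H$ and $\varepsilon>0$, there is a finite set $F\subset\Gamma$ such that $|\langle\pi(\gamma)\xi,\xi'\rangle|<\varepsilon$ for $\gamma\notin FTF$.

\subsection{The Gaussian deformation}
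We recall the construction of \cite{PS09,Si10}, following \cite[Section 3.1]{Va10}. Let $Z$ be the abelian von Neumann algebra generated by unitaries $\omega(\xi)$, $\xi\in\mathcal H$, with $\omega(\xi+\xi')=\omega(\xi)\omega(\xi')$ and $\tau(\omega(\xi))=e^{-\|\xi\|^2}$. The group $\Gamma$ acts on $Z$ by $\rho_\gamma(\omega(\xi))=\omega(\pi(\gamma)\xi)$.

The representation of $\Gamma$ on $L^2(Z)\ominus\mathbb C$ is the sum of the symmetric powers of the complexification of $\pi$. Hence it is also mixing relative to $T$ and weakly contained in the regular representation. Put
\[
\tM=N\ot(Z\rtimes\Gamma),\qquad\mathcal K=L^2(\tM)\ominus L^2(\cM).
\]
It follows that the $\cM$-bimodule $\mathcal K$ is weakly contained in $L^2(\langle\cM,e_N\rangle)$; see \cite[Lemma 3.5]{Va10}.

For $s\in\mathbb R$, let $\alpha_s\in\operatorname{Aut}(\tM)$ be the identity on $N\ot Z$ and send $u_\gamma$ to $\omega(sc(\gamma))u_\gamma$. For $x\in\cM$, put $\delta_s(x)=\alpha_s(x)-E_\cM(\alpha_s(x))\in\mathcal K$. Then
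\begin{equation}\label{trans}
\begin{split}
\tfrac12\|\alpha_s(x)-x\|_2^2&=\sum_\gamma\mu_x(\gamma)\big(1-e^{-s^2\|c(\gamma)\|^2}\big)\\
&\le\sum_\gamma\mu_x(\gamma)\big(1-e^{-2s^2\|c(\gamma)\|^2}\big)=\|\delta_s(x)\|_2^2.
\end{split}
\end{equation}
If $x,y\in(\cM)_1$ commute, then so do $\alpha_s(x)$ and $\alpha_s(y)$. Therefore
\begin{equation}\label{comm}
\|[y,\delta_s(x)]\|_2\le\|[y,\alpha_s(x)]\|_2\le2\|\alpha_s(y)-y\|_2.
\end{equation}
A subalgebra $A\subset\cM$ is \emph{rigid} if $\alpha_s\to\id$ uniformly on $(A)_1$ as $s\to0$. Since $c$ is unbounded, $\cM$ is not rigid.

\begin{lemma}\label{convex}
Suppose that $\alpha_s\to\id$ uniformly on a group $\mathcal G\subset\cU(\cM)$. Then $\mathcal G''$ is rigid, and $\alpha_s(\mathcal G'')\prec\cM$ inside $\tM$ for all small $s$. In particular, two commuting rigid subalgebras generate a rigid subalgebra.
\end{lemma}

\begin{proof}
Suppose that $\|\alpha_s(u)-u\|_2\le\varepsilon<1$ for all $u\in\mathcal G$. Let $w$ be the element of minimal $\|\cdot\|_2$ in the closed convex hull of $\{\alpha_s(u)u^*\mid u\in\mathcal G\}$. Then $\|w-1\|_2\le\varepsilon$. By uniqueness, $\alpha_s(x)w=wx$ for all $x\in\mathcal G$, and hence for all $x\in\mathcal G''$. This gives the intertwining, and it shows that $\|\alpha_s(x)-x\|_2\le2\varepsilon$ on $(\mathcal G'')_1$.
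\end{proof}

\subsection{Relative solidity}
The next proposition is known in substance; see \cite[Sections 3 and 5]{Dr20}. Step 1 of the proof is Popa's spectral gap argument \cite{Po06}, and Step 2 follows the pattern of \cite{Pe06}. Step 3 is a Fourier version of the control of relative commutants in \cite{Po03,IPP05}. Step 4 adapts an idea from \cite{Io06} and \cite[Theorem 4.2]{IPV10}.

\begin{proposition}\label{solid}
Let $A,B\subset\cM$ be commuting von Neumann subalgebras with $(A\vee B)'\cap\cM=\mathbb C$. Assume that $A\vee B$ is not rigid and that $B$ is not amenable relative to $N$. Then $A\prec N$.
\end{proposition}

\begin{proof}
The centers of $A'\cap\cM$ and $B'\cap\cM$ commute with $A\vee B$, so both algebras are factors.

\medskip
\noindent{\bf Step 1.} \emph{$A$ is rigid, and $B'\cap\tM\subset\cM$.}

Let $(\xi_k)$ be an operator norm bounded sequence in $\tM\cap\mathcal K$ with $\|[b,\xi_k]\|_2\to0$ for all $b\in B$. We claim that $\|\xi_k\|_2\to0$. Otherwise we may assume that $\inf_k\|\xi_k\|_2>0$. By weak containment and Arveson's extension theorem, the left action of $\cM$ on $\mathcal K$ extends to a unital completely positive map $\Psi:\langle\cM,e_N\rangle\to\mathbb B(\mathcal K)$ whose range commutes with the right action. A weak$^*$ limit point $\phi$ of the functionals $\langle\Psi(\cdot)\xi_k,\xi_k\rangle$ is positive and $B$-central. Its restriction to $\cM$ is $\tau(h\,\cdot)$ for some non-zero positive $h\in B'\cap\cM$.

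The functionals $\phi(a\cdot a^*)$, $a\in\cU(A)$, are $B$-central too. The closed convex hull of the elements $a^*ha$ contains $E_{A'\cap\cM}(h)$, which commutes with $A\vee B$ and so equals $\tau(h)1$. Hence a weak$^*$ limit of convex combinations of these functionals restricts to $\tau(h)\tau$ on $\cM$. So $B$ is amenable relative to $N$, a contradiction. This proves the claim.

Constant sequences now give $B'\cap\tM\subset\cM$. By \eqref{comm}, the claim also applies to $\xi_k=\delta_{s_k}(a_k)$ whenever $s_k\to0$ and $a_k\in(A)_1$. So $A$ is rigid by \eqref{trans}.

\medskip
\noindent{\bf Step 2.} \emph{$A\prec N\ot L(T)$.}

By Lemma \ref{convex}, $B$ is not rigid. So \eqref{trans} gives $s_k\to0$ and $b_k\in(B)_1$ with $\inf_k\|\delta_{s_k}(b_k)\|_2>0$. Since $A$ is rigid, \eqref{comm} shows that for large $k$ the non-zero vector $\zeta=\delta_{s_k}(b_k)\in\mathcal K$ satisfies
\begin{equation}\label{almost}
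|\langle a\zeta a^*,\zeta\rangle|\ge\tfrac12\|\zeta\|_2^2\quad\text{for all }a\in\cU(A).
\end{equation}
Suppose that $A\nprec N\ot L(T)$. By \eqref{fourier}, there are $a_l\in\cU(A)$ with $\mu_{a_l}(FTF)\to0$ for every finite $F$. For $\eta,\eta'\in Z$ of trace zero and $y,y'\in(\cM)_1$, relative mixing gives
\[
|\langle a_l\eta ya_l^*,\eta'y'\rangle|^2\le\|E_\cM(\eta'^*a_l\eta)\|_2^2=\sum_\gamma\mu_{a_l}(\gamma)\,|\langle\rho_\gamma(\eta),\eta'\rangle|^2\longrightarrow0.
\]
The vectors $\eta y$ are total in $\mathcal K$, so this contradicts \eqref{almost}. For type (1) the proof is complete.

\medskip
\noindent{\bf Step 3.} \emph{Let $S,S_0<\Gamma$ be subgroups and let $E\subset\Gamma$ be finite. Suppose that for every $\gamma\notin ETE$, a finite index subgroup of $S\cap\gamma S\gamma^{-1}$ lies in $S_0$. If $A\prec N\ot L(S)$, then $A\prec N\ot L(S_0)$.}

By Lemma \ref{approx}(1), there are a finite symmetric set $F\subset\Gamma$ and a constant $L\ge1$ with the following property: every $a\in\cU(A)$ is within $\frac14$ of an element $a'$ supported on $FSF$ with $\|a'\|\le L$.

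Since $T$ is amenable, Lemma \ref{amen}(1) gives $B\nprec N\ot L(T)$. By \eqref{fourier}, we can choose $b\in\cU(B)$ and an element $b_1\in\cM$ whose support $Y$ is finite and disjoint from $FETEF$, such that $\|b-b_1\|_2\le\frac1{8L}$. Then we choose $b_2\in\cM$ with finite support $Y'$ such that $\|b_1\|\,\|b^*-b_2\|_2\le\frac1{8L}$.

For $a\in\cU(A)$ we have $a=bab^*$, so $\|a-b_1a'b_2\|_2\le\frac14+\frac18+\frac18=\frac12$. Consequently,
\[
\mu_a(X)\ge1-\tfrac1{16}-\tfrac14,\qquad\text{where }X=FSF\cap YFSFY'.
\]
The set $X$ is a finite union of two-sided translates of groups $S\cap\gamma S\gamma^{-1}$ with $\gamma\in FYF$. No such $\gamma$ lies in $ETE$. So $X\subset F_0S_0F_0$ for some finite $F_0$, and \eqref{fourier} proves Step 3.

For type (2), taking $S=T$ and $S_0=E=\{e\}$ completes the proof.

\medskip
\noindent{\bf Step 4.} \emph{If $\Gamma$ is of type (3), then $A\prec N$.}

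For $\gamma=\sigma g\notin T$, the group $T\cap\gamma T\gamma^{-1}=K\rtimes(H\cap gHg^{-1})$ contains $K$ with finite index. So $A\prec N\ot L(K)$ by Step 3. Since $K$ is normal, Lemma \ref{approx}(1) gives a finite set $F\subset G$ such that
\begin{equation}\label{base}
\mu_a(KF)\ge\tfrac34\quad\text{for all }a\in\cU(A).
\end{equation}

By Lemma \ref{convex}, we can fix $s>0$ with $\alpha_s(A)\prec\cM$ inside $\tM$. By Step 1 we have $(A\vee B)'\cap\tM=\mathbb C$, so $\alpha_s(A)'\cap\tM$ is a factor. Hence $\alpha_s(A)\sqsubset\cM$ inside $\tM$.

For $J\subset I$, let $Z_J\subset Z$ be generated by the $\omega(\xi)$ with $\xi\in\ell^2_{\mathbb R}(J\times\Sigma)$. As $J$ runs over the finite sets, the spans of $Z_J\cM$ have dense union in $\tM$, and so do the spans of $\cM Z_J$. So for $\varepsilon=\frac12(1-e^{-4s^2})^{1/2}$ there is a finite $J$ such that every element of $\alpha_s(\cU(A))$ is within $\varepsilon$ of
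\[
\overline{\operatorname{span}}\,Z_J\cM Z_J=\bigoplus_{\sigma g\in\Gamma}L^2(N\ot Z_{J\cup gJ})\,u_{\sigma g}.
\]
For every $J'\subset I$, independence gives $\|E_{Z_{J'}}(\omega(sc(\sigma g)))\|_2^2=e^{-4s^2|\supp\sigma\setminus J'|}$. Therefore every $a\in\cU(A)$ satisfies
\[
(1-e^{-4s^2})\,\mu_a\big(\{\sigma g\mid\supp\sigma\not\subset J\cup gJ\}\big)\le\varepsilon^2=\tfrac14(1-e^{-4s^2}).
\]
Put $J_1=J\cup FJ$ and $S=\Sigma^{J_1}$. Together with \eqref{base}, this gives $\mu_a(SF)\ge\frac12$ for all $a\in\cU(A)$. Hence $A\prec N\ot L(S)$.

Finally, for $\gamma=\sigma g$ we have $S\cap\gamma S\gamma^{-1}=\Sigma^{J_1\cap gJ_1}$. This group is trivial unless $\gamma\in ETE$, where $E\subset G$ is a finite symmetric set containing representatives of the cosets in $J_1$. Step 3 with $S_0=\{e\}$ gives $A\prec N$.
\end{proof}

\section{From the comultiplication to direct factors}

In this section $\Lambda$ is any countable icc group and $M=L(\Lambda)$. A \emph{tensor factor} is a subfactor $P\subset M$ with $M=P\ot(P'\cap M)$. For tensor factors $P_1$ and $P_2$, we write
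\[
P_1\rightsquigarrow P_2\quad\text{if}\quad\Delta(P_1)\prec M\ot P_2.
\]
Since $\Lambda$ is icc, $\Delta(M)'\cap(M\ot M)=\mathbb C$. It follows that $\Delta(P_1)'\cap(M\ot M)$ is a factor. By Lemma \ref{approx}, the relation $P_1\rightsquigarrow P_2$ is thus equivalent to $\Delta(P_1)\sqsubset M\ot P_2$, and also to
\begin{equation}\label{mass}
\lim_{m\to\infty}\ \sup_{x\in(P_1)_1}\ \sum_{g\in\Lambda}\mu_x(g)\,\|v_g-p_m(v_g)\|_2^2=0.
\end{equation}
Here the $p_m$ are the projections of Lemma \ref{approx}(2) for $P_2\subset M$.

\begin{lemma}\label{transitive}
The relation $\rightsquigarrow$ is transitive.
\end{lemma}

\begin{proof}
Suppose that $P_1\rightsquigarrow P_2\rightsquigarrow P_3$, and put $\Delta_3=(\id\otimes\Delta)\Delta$. Then
\[
\Delta_3(P_1)\sqsubset M\ot\Delta(P_2)\sqsubset M\ot M\ot P_3.
\]
The second relation follows from Theorem \ref{popa}(2) and Lemma \ref{approx}(1), because the relative commutant of $M\ot\Delta(P_2)$ is a factor. Since $\Delta_3(v_g)=v_g\otimes v_g\otimes v_g$, Lemma \ref{approx}(2) turns $\Delta_3(P_1)\sqsubset M\ot M\ot P_3$ into condition \eqref{mass} for the pair $(P_1,P_3)$.
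\end{proof}

We say that a subgroup $S<\Lambda$ \emph{carries} $P$ if for every $\varepsilon>0$ there is a finite set $F\subset\Lambda$ such that $\mu_x(\Lambda\setminus FS)\le\varepsilon$ for all $x\in(P)_1$. This implies $P\prec L(S)$ by \eqref{fourier}. If $S$ and $S'$ carry $P$, then so does $S\cap S'$, since $FS\cap F'S'$ is a finite union of left cosets of $S\cap S'$.

\begin{lemma}\label{key}
Let $M=P\ot Q$ with $P\rightsquigarrow P$. If $S<\Lambda$ is a subgroup and $P\prec L(S)$, then $S$ carries $P$.
\end{lemma}

\begin{proof}
Consider the space of all $\xi\in M$ such that $(P)_1\xi$ lies in a finite sum $\sum_k\xi_k(L(S))_1$ with $\xi_k\in M$. It is non-zero, and it is invariant under left multiplication by $P$ and by $Q$. Since $PQ$ is total in $L^2(M)$, this space contains an element $\xi$ with $\tau(\xi)=1$. Put $\delta=(2+\|\xi\|)^{-1}$.

Let $\varepsilon>0$. By \eqref{mass} and Chebyshev's inequality, there is $m$ such that the set
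\[
X=\{g\in\Lambda\mid\|v_g-p_m(v_g)\|_2\le\delta\}
\]
satisfies $\mu_x(\Lambda\setminus X)\le\varepsilon$ for all $x\in(P)_1$. It remains to cover $X$ by finitely many left cosets of $S$.

Recall that $p_m(v_g)=\sum_{k\le m}z_kE_P(z_k^*v_g)$. So the elements $p_m(v_g)\xi$, $g\in\Lambda$, all lie in a single finite sum $\sum_l\eta_l(L(S))_1$. Approximating the $\eta_l$ by finitely supported elements, we find a finite set $F$ such that every $p_m(v_g)\xi$ is within $\delta$ of $\ell^2(FS)$.

For $g\in X$, the distance from $v_g\xi$ to $\ell^2(FS)$ is then at most $\delta\|\xi\|+\delta<1$. But the Fourier coefficient of $v_g\xi$ at $g$ is $\tau(\xi)=1$. Hence $g\in FS$.
\end{proof}

\begin{lemma}\label{normal}
Let $M=P\ot Q$ with $P\rightsquigarrow P$. Then $\Omega=\{g\in\Lambda\mid P\prec L(C(g))\}$ is a normal subgroup of $\Lambda$, and $Q\prec L(\Omega)$.
\end{lemma}

\begin{proof}
The set $\Omega$ contains $e$ and is invariant under inversion and conjugation. If $g,h\in\Omega$, then $C(g)$ and $C(h)$ carry $P$ by Lemma \ref{key}. So $C(g)\cap C(h)$ carries $P$, and hence so does the larger group $C(gh)$. Thus $gh\in\Omega$.

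For a conjugacy class $\mathcal C$ of $\Lambda$, let $\mathcal H_{\mathcal C}\subset L^2(M\ot M)$ be the closed span of the $v_h\otimes v_k$ with $h^{-1}k\in\mathcal C$. These spaces are $\Delta(M)$-bimodules, and their direct sum is $L^2(M\ot M)$. For $g\in\mathcal C$, the map
\[
v_h\,e_{L(C(g))}\,v_k\longmapsto v_{hk}\otimes v_{hgk}\qquad(h,k\in\Lambda)
\]
is a bijection between orthonormal bases of $L^2(\langle M,e_{L(C(g))}\rangle)$ and $\mathcal H_{\mathcal C}$. It identifies the two bimodules. By Theorem \ref{popa}(2), $\mathcal H_{\mathcal C}$ has no non-zero $\Delta(P)$-central vector unless $\mathcal C\subset\Omega$. Therefore
\[
\Delta(P)'\cap(M\ot M)\subset L(\tilde\Omega),\qquad\text{where }\tilde\Omega=\{(h,k)\mid h^{-1}k\in\Omega\}<\Lambda\times\Lambda.
\]
Taking relative commutants in $\Delta(P)\prec M\ot P$ by Lemma \ref{standard}(1), we get $1\otimes Q\prec L(\tilde\Omega)$. Every two-sided translate of $\tilde\Omega$ meets $\{e\}\times\Lambda$ in a single coset of $\{e\}\times\Omega$. So \eqref{fourier} gives $Q\prec L(\Omega)$.
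\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{normal}, $\Lambda_1$ and $\Lambda_2$ are normal subgroups and
\begin{equation}\label{large}
P\prec L(\Lambda_1),\qquad Q\prec L(\Lambda_2).
\end{equation}
In particular, both subgroups are infinite.

\medskip
\noindent{\bf Claim 1.} $\Lambda_1\cap\Lambda_2=\{e\}$.

Let $g\in\Lambda_1\cap\Lambda_2$ and $S=C(g)$. By Lemma \ref{key}, $S$ carries both $P$ and $Q$. Choose a finite set $F$ such that every $x\in\cU(P)$ is within $\frac14$ of its projection $x'$ onto $\ell^2(FS)$. This projection is a sum of at most $|F|$ terms $v_hE_{L(S)}(v_h^*x)$, so $\|x'\|\le|F|$. Passing to adjoints, choose a finite set $F'$ such that every $y\in\cU(Q)$ is within $\frac1{4|F|}$ of some $y'\in\ell^2(SF')$.

Then $\|xy-x'y'\|_2\le\frac12$ and $x'y'\in\ell^2(FSF')$. Applying \eqref{fourier} to the group $\cU(P)\cU(Q)$, we get $M\prec L(S)$. So $C(g)$ has finite index, and $g=e$ because $\Lambda$ is icc.

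\medskip
\noindent{\bf Claim 2.} $L(\Lambda_1)'\cap M=L(\Lambda_2)$ and $L(\Lambda_2)'\cap M=L(\Lambda_1)$.

Normal subgroups with trivial intersection commute, so $L(\Lambda_2)\subset L(\Lambda_1)'\cap M$. Conversely, let $g$ lie in the support of an element of $L(\Lambda_1)'\cap M$. Then $g$ has finitely many conjugates under $\Lambda_1$, so $\Lambda_1\cap C(g)$ has finite index in $\Lambda_1$. By \eqref{large} and \eqref{fourier} we get $P\prec L(C(g))$, that is, $g\in\Lambda_2$. The second equality follows by symmetry.

\medskip
The two claims show that $L(\Lambda_1)$ and $L(\Lambda_2)$ are II$_1$ factors. Taking relative commutants in \eqref{large} gives $L(\Lambda_2)\prec Q$ and $L(\Lambda_1)\prec P$. By Lemma \ref{standard}(2) and Remark \ref{amplify}, after an amplification and a unitary conjugation of the decomposition $M=P\ot Q$, we may assume that $L(\Lambda_1)\subset P$. Then Claim 2 gives
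\[
L(\Lambda_2)=R\ot Q,\qquad\text{where }R=L(\Lambda_1)'\cap P.
\]
In particular $R$ is a factor. A weakly null sequence of unitaries in $R$ would contradict $L(\Lambda_2)\prec Q$. So $R\cong\mathbb M_d(\mathbb C)$ for some $d$. Thus $L(\Lambda_2)=Q^d$ and $L(\Lambda_1)=L(\Lambda_2)'\cap M=P^{1/d}$. These two algebras generate $M$, so $\Lambda_1\Lambda_2=\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{A}}

We argue by induction on $n$. The case $n=1$ is trivial, so let $n\ge2$. Write $M=L(\Lambda)=M_1\ot\cdots\ot M_n$, where $M_1=L(\Gamma_1)^t$ and $M_i=L(\Gamma_i)$ for $i\ge2$. Since $M$ is a II$_1$ factor, $\Lambda$ is icc.

For each $i$ we have $M=N_i\ot L(\Gamma_i)$, where $N_1=M_{\widehat1}^t$ and $N_i=M_{\widehat i}$ for $i\ge2$. Let $\alpha^i$ be the corresponding deformation of $M$ from Section 3. The deformation of $M\ot M=(M\ot N_i)\ot L(\Gamma_i)$ is then $\id\otimes\alpha^i$, and $\Delta(M)$ is not rigid for it. Indeed, otherwise $\alpha^i_s\to\id$ uniformly on $\{v_g\mid g\in\Lambda\}$, and $M$ would be rigid by Lemma \ref{convex}.

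As in the proof of \cite[Theorem 5.1]{Dr20}, parts (2) and (3) of Lemma \ref{amen} give for every $j$ an index $f(j)$ such that $\Delta(M_j)$ is not amenable relative to $M\ot M_{\widehat{f(j)}}$. We apply Proposition \ref{solid} with $\Gamma=\Gamma_{f(j)}$, $N=M\ot N_{f(j)}$, $A=\Delta(M_{\widehat j})$ and $B=\Delta(M_j)$. In view of Remark \ref{amplify}, we obtain
\begin{equation}\label{located}
M_{\widehat j}\rightsquigarrow M_{\widehat{f(j)}}\qquad\text{for all }j.
\end{equation}

If $k\ne j$, then $\Delta(M_k)\subset\Delta(M_{\widehat j})$ is amenable relative to $M\ot M_{\widehat{f(j)}}$ by Lemma \ref{amen}(1). So $f(k)\ne f(j)$. Hence $f$ is a permutation, and some power of $f$ is the identity. By Lemma \ref{transitive}, iterating \eqref{located} gives
\[
M_{\widehat j}\rightsquigarrow M_{\widehat j}\qquad\text{for all }j.
\]
In particular $\Delta(M_1)\sqsubset M\ot M_{\widehat j}$ for all $j\ge2$, so $M_1\rightsquigarrow M_1$ by Lemma \ref{approx}(3).

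Theorem \ref{B} now applies to $P=M_1$ and $Q=M_{\widehat1}$. It gives a decomposition $\Lambda=\Lambda_1\times\Lambda'$, a number $r>0$ and a unitary $u\in M$ such that
\[
uL(\Lambda_1)u^*=L(\Gamma_1)^{tr},\qquad uL(\Lambda')u^*=L(\Gamma_2\times\dots\times\Gamma_n)^{1/r}.
\]
Apply the induction hypothesis to the second equality. The unitary that it provides lies in $uL(\Lambda')u^*$, so it commutes with $L(\Gamma_1)^{tr}$. This proves Theorem \ref{A}.\hfill$\blacksquare$

\begin{remark}
Class $\mathcal A$ was used only to obtain \eqref{located}. For the more general factors in \cite[Theorem 5.2]{Dr20}, the proof of \cite[Theorem 5.1]{Dr20} establishes \eqref{located} with the same choice of $f$. So the argument above also replaces the rest of the proof of that theorem.
\end{remark}

\begin{thebibliography}{AMCFQ26}

\bibitem[AMCFQ26]{AMCFQ26} J. F. Ariza Mej\'ia, I. Chifan and A. Fern\'andez Quero, \emph{Non-amenable C$^*$-superrigid groups that are not W$^*$-superrigid}, arXiv:2602.05290.

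\bibitem[BMO19]{BMO19} J. Bannon, A. Marrakchi and N. Ozawa, \emph{Full factors and co-amenable inclusions}, Comm. Math. Phys. 378 (2020).

\bibitem[CDAD20]{CDAD20} I. Chifan, A. Diaz-Arias and D. Drimbe, \emph{New examples of W$^*$ and C$^*$-superrigid groups}, Adv. Math. 412 (2023).

\bibitem[CdSS15]{CdSS15} I. Chifan, R. de Santiago and T. Sinclair, \emph{W$^*$-rigidity for the von Neumann algebras of products of hyperbolic groups}, Geom. Funct. Anal. 26 (2016).

\bibitem[CVN26]{CVN26} I. Chifan and N. Vijayakumar Nair, \emph{Structural results for twisted II$_1$ factors of product groups}, arXiv:2612.16171.

\bibitem[CD26]{CD26} J. Curda and D. Drimbe, \emph{Examples of W$^*$ and C$^*$-superrigid product groups}, arXiv:2602.05618.

\bibitem[dSHHS20]{dSHHS20} R. de Santiago, B. Hayes, D. Hoff and T. Sinclair, \emph{Maximal rigid subalgebras of deformations and $L^2$-cohomology}, Anal. PDE 14 (2021).

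\bibitem[Dr20]{Dr20} D. Drimbe, \emph{Product rigidity in von Neumann and C$^*$-algebras via s-malleable deformations}, Comm. Math. Phys. 388 (2021).

\bibitem[DHI16]{DHI16} D. Drimbe, D. Hoff and A. Ioana, \emph{Prime II$_1$ factors arising from irreducible lattices in products of rank one simple Lie groups}, J. Reine Angew. Math. 757 (2019).

\bibitem[Io06]{Io06} A. Ioana, \emph{Rigidity results for wreath product II$_1$ factors}, J. Funct. Anal. 252 (2007).

\bibitem[Io11]{Io11} A. Ioana, \emph{Uniqueness of the group measure space decomposition for Popa's $\mathcal{HT}$ factors}, Geom. Funct. Anal. 22 (2012).

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson and S. Popa, \emph{Amalgamated free products of weakly rigid factors and calculation of their symmetry groups}, Acta Math. 200 (2008).

\bibitem[IPV10]{IPV10} A. Ioana, S. Popa and S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. 178 (2013).

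\bibitem[IM19]{IM19} Y. Isono and A. Marrakchi, \emph{Tensor product decompositions and rigidity of full factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem[OP03]{OP03} N. Ozawa and S. Popa, \emph{Some prime factorization results for type II$_1$ factors}, Invent. Math. 156 (2004).

\bibitem[OP07]{OP07} N. Ozawa and S. Popa, \emph{On a class of II$_1$ factors with at most one Cartan subalgebra}, Ann. of Math. 172 (2010).

\bibitem[Pe06]{Pe06} J. Peterson, \emph{$L^2$-rigidity in von Neumann algebras}, Invent. Math. 175 (2009).

\bibitem[PS09]{PS09} J. Peterson and T. Sinclair, \emph{On cocycle superrigidity for Gaussian actions}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem[Po03]{Po03} S. Popa, \emph{Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I}, Invent. Math. 165 (2006).

\bibitem[Po06]{Po06} S. Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. 21 (2008).

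\bibitem[PV09]{PV09} S. Popa and S. Vaes, \emph{Group measure space decomposition of II$_1$ factors and W$^*$-superrigidity}, Invent. Math. 182 (2010).

\bibitem[PV11]{PV11} S. Popa and S. Vaes, \emph{Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups}, Acta Math. 212 (2014).

\bibitem[Si10]{Si10} T. Sinclair, \emph{Strong solidity of group factors from lattices in $SO(n,1)$ and $SU(n,1)$}, J. Funct. Anal. 260 (2011).

\bibitem[Va08]{Va08} S. Vaes, \emph{Explicit computations of all finite index bimodules for a family of II$_1$ factors}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[Va10]{Va10} S. Vaes, \emph{One-cohomology and the uniqueness of the group measure space decomposition of a II$_1$ factor}, Math. Ann. 355 (2013).

\end{thebibliography}

\end{document}
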